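\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ov}{\overline}
\setlist[enumerate]{label=\rm(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The exact bound for intertwining connectivities\\ in vertex-minors, pivot-minors, and matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m\ge2$ pairs of disjoint vertex sets of a graph, with connectivities $k_1\ge\dots\ge k_m\ge1$, we prove that all but at most $2k_1k_2-k_1-k_2+\sum_{i\ge3}k_i(k_i-1)$ of the vertices outside these sets can be removed by two of the three vertex-minor operations without changing any of the connectivities. This bound is attained for all values of the parameters, and for two pairs it replaces an exponential bound of Lee and Oum. We also prove the bound for two pairs in arbitrary matroids, as conjectured by Chen and Whittle (2014).
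\end{abstract}

\section{Introduction}

By Tutte's Linking Theorem~\cite{Tutte}, each element of a matroid outside two disjoint sets $Q$ and $R$ can be deleted or contracted without lowering the connectivity between $Q$ and $R$. Oum~\cite{Oum} found a counterpart for vertex-minors of graphs. Lee and Oum~\cite{LO} showed that two such connectivities can be kept at once if the graph has exponentially many vertices outside the given sets. We determine exactly how many vertices are needed, for any number of connectivities.

We begin with the definitions. Let $G$ be a finite simple graph. \emph{Local complementation} at a vertex $v$ complements the subgraph induced on the neighbors of $v$, and its result is denoted by $G*v$. \emph{Pivoting} an edge $uv$ produces $G\wedge uv=G*u*v*u$. A \emph{vertex-minor} arises from local complementations and vertex deletions, and a \emph{pivot-minor} arises from pivots and vertex deletions. The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the binary rank of the submatrix of the adjacency matrix with rows $X$ and columns $V(G)-X$. Disjoint sets $Q,R\subseteq V(G)$ have \emph{connectivity}
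\[
\kappa_G(Q,R)=\min\{\rho_G(X):Q\subseteq X\subseteq V(G)-R\}.
\]
We write $G/v$ for $G\wedge uv\setminus v$, where $u$ is a neighbor of $v$, and put $G/v=G\setminus v$ if $v$ is isolated. The cut-rank function of $G/v$ does not depend on the choice of $u$~\cite{Oum}.

\begin{theorem}[Oum~\cite{Oum}; see {\cite[Theorem 4.1]{GKMW}}]\label{thm:oum}
Let $Q$ and $R$ be disjoint vertex sets of a graph $G$ and let $v\in V(G)-(Q\cup R)$. Then the connectivity between $Q$ and $R$ equals $\kappa_G(Q,R)$ in at least two of $G\setminus v$, $G*v\setminus v$, and $G/v$.
\end{theorem}

Lee and Oum~\cite[Theorem 1.2]{LO} considered two pairs with connectivities $k$ and $\ell$. They proved that if at least $(2\ell+1)2^{2k}$ vertices lie outside the four sets, then for one of these vertices, two of the three operations keep both connectivities. For $m\ge2$ and integers $k_1\ge\dots\ge k_m\ge1$, let
\[
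c(k_1,\dots,k_m)=2k_1k_2-k_1-k_2+\sum_{i=3}^{m}k_i(k_i-1).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a graph, let $m\ge2$, and for $1\le i\le m$ let $Q_i$ and $R_i$ be disjoint subsets of $V(G)$ with $\kappa_G(Q_i,R_i)=k_i$, where $k_1\ge\dots\ge k_m\ge1$. Let $F=V(G)-\bigcup_i(Q_i\cup R_i)$. Then all but at most $c(k_1,\dots,k_m)$ vertices $v\in F$ satisfy at least two of the following:
\begin{enumerate}
\item $\kappa_{G\setminus v}(Q_i,R_i)=k_i$ for all $i$.
\item $\kappa_{G*v\setminus v}(Q_i,R_i)=k_i$ for all $i$.
\item $\kappa_{G/v}(Q_i,R_i)=k_i$ for all $i$.
\end{enumerate}
\end{theorem}

Thus $(2\ell+1)2^{2k}$ can be replaced by $2k\ell-k-\ell+1$ when $k,\ell\ge1$. Sets from different pairs may overlap. Pairs of connectivity $0$ can be ignored, since every operation keeps their connectivity.

As long as $|F|>c(k_1,\dots,k_m)$, some vertex of $F$ satisfies (i) or (iii). Removing such vertices one at a time gives a result on pivot-minors.

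\begin{corollary}\label{cor:pivot}
Under the hypotheses of Theorem~\ref{thm:main}, $G$ has a pivot-minor $G'$ that contains $V(G)-F$ and at most $c(k_1,\dots,k_m)$ vertices of $F$, and satisfies $\kappa_{G'}(Q_i,R_i)=k_i$ for all $i$.
\end{corollary}

For a matroid $M$, define $\kappa_M$ in the same way from $\lambda_M(X)=r(X)+r(E(M)-X)-r(M)$. Geelen conjectured that in a large matroid some element can be deleted or contracted so that two given connectivities $k$ and $\ell$ are kept. Huynh and van Zwam~\cite{HZ} proved this for representable matroids with the bound $4^{k+\ell}$. Chen and Whittle~\cite{CW} proved it for all matroids with the bound $(2\ell+1)2^{2k+1}$. For $m$ pairs of connectivity at most $t$, Li and Chen~\cite[Proposition 3.3]{LC} recently deduced that there is a minor with the same connectivities and at most $\binom m2((2t+1)2^{2t+1}-1)$ elements outside the given sets.

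Chen and Whittle observed that the $(k+1)\times(\ell+1)$ grid has $2k\ell-k-\ell$ edges off its boundary, none of which can be removed, and conjectured that this is extremal~\cite[Conjecture 1.2]{CW}. The case $m=2$ of the next theorem proves their conjecture.

\begin{theorem}\label{thm:matroid}
Let $M$ be a matroid, let $m\ge2$, and for $1\le i\le m$ let $Q_i$ and $R_i$ be disjoint subsets of $E(M)$ with $\kappa_M(Q_i,R_i)=k_i$, where $k_1\ge\dots\ge k_m\ge1$. Let $F=E(M)-\bigcup_i(Q_i\cup R_i)$. Suppose that $m=2$ or that $M$ is representable over some field. Then all but at most $c(k_1,\dots,k_m)$ elements $e\in F$ satisfy at least one of the following:
\begin{enumerate}
\item $\kappa_{M\setminus e}(Q_i,R_i)=k_i$ for all $i$.
\item $\kappa_{M/e}(Q_i,R_i)=k_i$ for all $i$.
\end{enumerate}
\end{theorem}

For a non-representable matroid and $m\ge3$, the case $m=2$ bounds the number of exceptional elements by $\sum_{i<j}c(k_i,k_j)$. We do not know whether $c(k_1,\dots,k_m)$ suffices there.

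Both theorems and the corollary are best possible for every choice of the parameters.

\begin{theorem}\label{thm:sharp}
Let $m\ge2$ and $k_1\ge\dots\ge k_m\ge1$. There are a graphic matroid $M$ and pairwise disjoint sets $Q_1,R_1,\dots,Q_m,R_m$ satisfying the hypotheses of Theorem~\ref{thm:matroid} such that $|F|=c(k_1,\dots,k_m)$ and every element of $F$ fails both {\rm(i)} and {\rm(ii)} of that theorem. In a fundamental graph of $M$, the same sets have the same connectivities, and every vertex of $F$ fails both {\rm(i)} and {\rm(iii)} of Theorem~\ref{thm:main}.
\end{theorem}

Like the proofs in~\cite{HZ,CW,LO}, ours start from a chain of minimum separations for each pair. The exponential bounds arise from repeatedly halving such a chain. We look instead at the four corners formed by two separations that cross at a vertex. For two pairs, the connectivities of two of these corners determine the vertex; this labeling is in the spirit of Seidenberg's proof of the Erd\H{o}s--Szekeres theorem~\cite{Seidenberg}.

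For more pairs, we assign each vertex to one chain and count with linearly independent quadratic forms. This method of counting goes back to Lov\'asz~\cite{Lovasz} and Frankl~\cite{Frankl}. It was applied to cuts in graphs by Kratsch and Wahlstr\"om~\cite{KW} and, in an ordered form close to ours, by He, Li, and Wahlstr\"om~\cite{HLW}. A related extremal problem for disjoint paths in graphs was studied by Xu and Han~\cite{XH}, who obtained tight bounds for two pairs.

Section~\ref{sec:pre} sets up a common language for graphs and matroids, and Section~\ref{sec:lem} contains the lemmas on chains and corners. We prove Theorems~\ref{thm:main} and~\ref{thm:matroid} in Section~\ref{sec:main} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

We abbreviate $X\cup\{v\}$ to $X+v$ and $X-\{v\}$ to $X-v$. Parts of a partition may be empty. For a matrix $\mathbf A$, we write $\mathbf A[X,Y]$ for its submatrix with rows $X$ and columns $Y$. Our reference for matroids is Oxley~\cite{Oxley}.

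\paragraph{Connectivity functions}
In Sections~\ref{sec:pre}--\ref{sec:main}, the pair $(V,f)$ is either $(V(G),\rho_G)$ for a graph $G$ or $(E(M),\lambda_M)$ for a matroid $M$, and $\kappa$ is $\kappa_G$ or $\kappa_M$ accordingly. In both cases $f$ is nonnegative, integer-valued, symmetric (that is, $f(X)=f(V-X)$), and submodular~\cite{Oum,Oxley}. Hence for all $X,Y\subseteq V$,
\begin{align}
f(X)+f(Y)&\ge f(X\cap Y)+f(X\cup Y),\label{eq:sub}\\
f(X)+f(Y)&\ge f(X-Y)+f(Y-X).\label{eq:posi}
\end{align}
For disjoint $X$ and $Y$, let
\[
\omega(X,Y)=f(X)+f(Y)-f(X\cup Y).
\]
This is twice the local connectivity used in~\cite{LO}. By~\eqref{eq:sub}, it is nondecreasing in each argument.

A set $A$ is \emph{$(Q,R)$-tight} if $Q\subseteq A\subseteq V-R$ and $f(A)=\kappa(Q,R)$. By~\eqref{eq:sub}, unions and intersections of $(Q,R)$-tight sets are $(Q,R)$-tight.

\begin{lemma}\label{lem:uncross}
If $A$ is $(Q,R)$-tight and $X\subseteq V-R$, then $f(X\cap A)\le f(X)$.
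\end{lemma}
\begin{proof}
We have $f(X\cup A)\ge\kappa(Q,R)=f(A)$. Now apply~\eqref{eq:sub}.
\end{proof}

\paragraph{Reductions}
The \emph{reductions at $v$} are the functions $\rho_{G\setminus v}$, $\rho_{G*v\setminus v}$, and $\rho_{G/v}$ for a graph, and $\lambda_{M\setminus v}$ and $\lambda_{M/v}$ for a matroid. Reductions given by different operations count as different even if they agree as functions. When $v$ is understood and $X\subseteq V-v$, we put $\ov X=V-(X+v)$. Thus $f(\ov X)=f(X+v)$ and $f(\ov X+v)=f(X)$, and $g(\ov X)=g(X)$ for every reduction $g$ at $v$.

\begin{lemma}\label{lem:red}
Let $g$ be a reduction at $v$ and let $Y\subseteq X\subseteq V-v$.
\begin{enumerate}
\item Both $f(X+v)-g(X)$ and $f(X)-g(X)$ belong to $\{0,1\}$.
\item $f(Y+v)-g(Y)\ge f(X+v)-g(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Local complementation preserves the cut-rank function~\cite[Proposition 2.6]{Oum}, so for a graph we may assume that $g=\rho_{G\setminus v}$. Let $\mathbf A$ be the adjacency matrix. Then $f(X+v)-g(X)$ is $0$ if row $v$ of $\mathbf A[X+v,\ov X]$ is spanned by the other rows, and is $1$ otherwise. Enlarging $X$ adds rows and removes columns, so a spanned row stays spanned.

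For a matroid we may assume by duality that $g=\lambda_{M\setminus v}$. Then
\[
f(X+v)-g(X)=\bigl(r(X+v)-r(X)\bigr)-\bigl(r(V)-r(V-v)\bigr),
\]
which lies in $\{0,1\}$ and is nonincreasing in $X$ because $r$ is submodular.

In both cases, $f(X)-g(X)=f(\ov X+v)-g(\ov X)$.
\end{proof}

In particular, no reduction raises a connectivity. For $v\notin Q\cup R$, a reduction $g$ at $v$ \emph{lowers} $\kappa(Q,R)$ if $g(X)<\kappa(Q,R)$ for some $X$ with $Q\subseteq X\subseteq V-(R+v)$. Theorem~\ref{thm:oum} and Tutte's Linking Theorem now have the same form.

\begin{lemma}[Oum~\cite{Oum}, Tutte~\cite{Tutte}]\label{lem:link}
If $Q$ and $R$ are disjoint subsets of $V-v$, then at most one reduction at $v$ lowers $\kappa(Q,R)$.
\end{lemma}

\paragraph{Linear algebra}
We call $f$ \emph{linear} if there is a $V\times V$ matrix $\mathbf A$ over a field with $f(X)=\rank\mathbf A[X,V-X]$ for all $X$. Cut-rank functions are linear by definition. If $M$ is represented by $[\,I\mid D\,]$, where the identity columns form the basis $B$, then
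\[
\lambda_M(X)=\rank D[B\cap X,V-(B\cup X)]+\rank D[B-X,X-B].
\]
So $\lambda_M$ is linear, with $\mathbf A=\left(\begin{smallmatrix}0&D\\D^{\mathsf T}&0\end{smallmatrix}\right)$.

We write $\langle\,\cdot\,\rangle$ for linear span. We need the defect form of Rado's theorem.

\begin{theorem}[Rado, Perfect; see {\cite[Section 11.2]{Oxley}}]\label{thm:rado}
Let $(\mathcal S_u:u\in U)$ be a finite family of nonempty finite subsets of a vector space. The largest dimension spanned by a choice of one vector from each $\mathcal S_u$ is
\[
\min_{I\subseteq U}\Bigl(\dim\Bigl\langle\bigcup_{u\in I}\mathcal S_u\Bigr\rangle+|U-I|\Bigr).
\]
\end{theorem}

\section{Lemmas on chains and corners}\label{sec:lem}

Let $g$ be a reduction at $v$. A set $X\subseteq V-v$ has \emph{type $g$} if $f(X)=f(X+v)=g(X)+1$.

\begin{lemma}\label{lem:type}
Let $g$ be a reduction at $v$ and let $X$ have type $g$.
\begin{enumerate}
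\item $\ov X$ has type $g$.
\item If $Y\subseteq X$ and $f(Y+v)\le f(Y)$, then $Y$ has type $g$.
\item If $X'$ has type $g'$ for a different reduction $g'$ at $v$, then $f(Y+v)=f(Y)+1$ for all $Y\subseteq X\cap X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from symmetry. For $Y\subseteq X$, Lemma~\ref{lem:red} gives $f(Y+v)=g(Y)+1$ and $g(Y)\le f(Y)\le g(Y)+1$. So either $f(Y+v)=f(Y)+1$ or $Y$ has type $g$, which proves (ii). If (iii) failed for $Y$, then $Y$ would have both types, and both $g$ and $g'$ would lower $\kappa(Y,\ov Y)=f(Y)$. This contradicts Lemma~\ref{lem:link}.
\end{proof}

The next lemma is a variant of \cite[Theorem 3.4]{HZ} and \cite[Lemma 4.2]{LO} that keeps track of types.

\begin{lemma}\label{lem:chain}
Let $Q$ and $R$ be disjoint subsets of $V$. To each $v\in V-(Q\cup R)$ at which some reduction $g_v$ lowers $\kappa(Q,R)$, we can assign a set $A_v\subseteq V-v$ so that the following hold:
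\begin{enumerate}
\item $A_v$ has type $g_v$, and both $A_v$ and $A_v+v$ are $(Q,R)$-tight.
\item If $u\ne v$, then $A_u+u\subseteq A_v$ or $A_v+v\subseteq A_u$.
\end{enumerate}
The sets $V-(A_v+v)$ have the same properties for the pair $(R,Q)$.
\end{lemma}
\begin{proof}
Fix a maximal chain of $(Q,R)$-tight sets. It contains the smallest and the largest tight set. Given $v$, choose $X$ with $Q\subseteq X\subseteq V-(R+v)$ and $g_v(X)<\kappa(Q,R)$. By Lemma~\ref{lem:red}(i), both $X$ and $X+v$ are tight, and $X$ has type $g_v$. Hence the chain has consecutive members $A\subset A'$ with $v\in A'-A$.

The tight set $A\cup(X\cap A')$ lies between $A$ and $A'-v$, so it equals $A$ by maximality. Therefore the tight set $A\cup((X+v)\cap A')$ equals $A+v$, and maximality gives $A'=A+v$. Put $A_v=A$. Different elements correspond to different steps of the chain, so (ii) holds.

The sets $X\cap A$ and $(X\cap A)+v=(X+v)\cap A'$ are tight. By Lemma~\ref{lem:type}, $X\cap A$ and $\ov{X\cap A}$ have type $g_v$. Since $\ov A\subseteq\ov{X\cap A}$ and $f(\ov A+v)=f(\ov A)$, the same lemma shows that $\ov A$ and $A$ have type $g_v$. The last assertion follows by taking complements.
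\end{proof}

For the rest of this section, fix $v\in V$ and sets $A,C\subseteq V-v$ whose types are different reductions at $v$. We call $A$, $\ov A$, $C$, and $\ov C$ the \emph{sides}, and $A\cap C$, $A\cap\ov C$, $\ov A\cap C$, and $\ov A\cap\ov C$ the \emph{corners}. By Lemma~\ref{lem:type},
\begin{equation}\label{eq:corner}
f(X+v)=f(X)+1\quad\text{whenever $X$ is contained in a corner.}
\end{equation}
Applying~\eqref{eq:sub} to $A+v$ and $C+v$, and then to $A+v$ and $\ov C+v$, we obtain
\begin{equation}\label{eq:opp}
\begin{aligned}
f(A\cap C)+f(\ov A\cap\ov C)&\le f(A)+f(C)-1,\\
f(A\cap\ov C)+f(\ov A\cap C)&\le f(A)+f(C)-1.
\end{aligned}
\end{equation}

Let $H$ be a side and let $X\subseteq H$. We say that $X$ \emph{absorbs $v$ in $H$} if there is a set $W$, called a \emph{witness}, such that $X\subseteq W\subseteq H$ and
\[
f(W+v)\le f(X')\quad\text{for all $X'$ with }X\subseteq X'\subseteq H.
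\]
Taking $X'=W$ and using Lemma~\ref{lem:type}(ii), we see that a witness has the type of $H$. In particular, $f(W+v)=f(W)$.

The following lemma is the key step when there are more than two pairs.

\begin{lemma}\label{lem:split}
Some side $H$ has a partition $(X,Y)$ such that neither $X$ nor $Y$ absorbs $v$ in $H$ and one of the following holds:
\begin{enumerate}
\item $\omega(X,Y)\le f(C)-2$.
\item $\omega(X,Y)=f(C)-1$ and $H=A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a partition $(X,Y)$ of a side $H$ \emph{admissible} if each of its parts is contained in a corner or does not absorb $v$ in $H$. Its \emph{width} is $\omega(X,Y)$.

The partitions of $A$ and of $\ov A$ into two corners are admissible. By~\eqref{eq:opp}, their widths add up to at most $2f(C)-2$. So either the minimum width of an admissible partition of a side is at most $f(C)-2$, or it equals $f(C)-1$ and is attained by the partition of $A$ into corners. It therefore suffices to show that an admissible partition of minimum width has no absorbing part.

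Suppose that $(X,Y)$ is an admissible partition of $H$ and that $X$ absorbs $v$ in $H$ with witness $W$. Then $X$ is contained in a corner, so it is disjoint from a side $J$ whose type differs from that of $H$. Let $P=J\cap W$ and $P'=J-W$. We show that $(P,P')$ is an admissible partition of $J$ of smaller width.

The set $P$ is contained in the corner $H\cap J$. Suppose that $P'$ absorbs $v$ in $J$ with witness $W'$. Since $X\subseteq W-W'\subseteq H$ and $P'\subseteq W'-W\subseteq J$, we have
\[
f(W+v)\le f(W-W')\qquad\text{and}\qquad f(W')=f(W'+v)\le f(W'-W).
\]
The sets $W$ and $\ov{W'}$ have different types, so $f((W-W')+v)=f(W-W')+1$ by Lemma~\ref{lem:type}(iii). Now~\eqref{eq:posi} gives
\[
f(W+v)+f(W')\ge f(W-W')+1+f(W'-W),
\]
a contradiction. Hence $(P,P')$ is admissible.

Let $N=W-X$, so that $P\subseteq N\subseteq Y$. Applying~\eqref{eq:posi} to $W+v$ and $N\cup P'$ gives
\[
f(W+v)+f(N\cup P')\ge f(X+v)+f(P').
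\]
Here $f(W+v)\le f(X)=f(X+v)-1$ by~\eqref{eq:corner}, and so $f(P')<f(N\cup P')$. Using also $f(W)\le f(X)$, we conclude that
\[
\omega(P,P')\le\omega(N,P')<f(N)\le f(N)+f(X)-f(W)=\omega(X,N)\le\omega(X,Y).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:matroid}}\label{sec:main}

Let $Q_i$, $R_i$, $k_i$, and $F$ be as in either theorem. Call $v\in F$ \emph{critical} if two different reductions at $v$ each lower at least one of the connectivities $\kappa(Q_i,R_i)$. By Lemma~\ref{lem:link}, these reductions lower the connectivities of different pairs. The critical elements are exactly the exceptional ones in the two theorems, so our task is to count them.

We first treat two pairs, with no assumption on $f$. We then treat any number of pairs for linear $f$.

\begin{proposition}\label{prop:two}
If $m=2$, then at most $c(k_1,k_2)$ elements are critical.
\end{proposition}
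\begin{proof}
Write $(Q,R)$ and $(S,T)$ for the two pairs and $k$ and $\ell$ for their connectivities. Lemma~\ref{lem:chain} gives sets $A_v$ for $(Q,R)$ and sets $C_v$ for $(S,T)$. For critical $v$, the sets $A_v$ and $C_v$ have different types. Put $B_v=V-(A_v+v)$ and $D_v=V-(C_v+v)$, and label $v$ by the integers
\[
\alpha_v=f(A_v\cap C_v),\qquad \beta_v=f(A_v\cap D_v).
\]

We claim that distinct critical elements $u$ and $v$ have distinct labels. We may assume that $A_u+u\subseteq A_v$. Suppose first that $C_u+u\subseteq C_v$. The set $A_v\cap C_v$ avoids both $R$ and $T$. Applying Lemma~\ref{lem:uncross} with the tight sets $A_u+u$ and $C_u+u$ in turn, and then~\eqref{eq:corner}, we get
\[
\alpha_v\ge f\bigl((A_u+u)\cap(C_u+u)\bigr)=\alpha_u+1.
\]
Otherwise $C_v+v\subseteq C_u$, that is, $D_u+u\subseteq D_v$. The same argument with $(T,S)$ in place of $(S,T)$ gives $\beta_v\ge\beta_u+1$. This proves the claim.

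Next we bound the labels. Fix a critical $v$, omit the subscripts, and let $\delta=f(B\cap D)$. Inequality~\eqref{eq:sub} gives $\alpha+\beta\ge f(A)=k$. Since $(A\cap C)+v=(A+v)-(A\cap D)$, it follows from~\eqref{eq:posi} and~\eqref{eq:corner} that $\alpha+1\le k+\beta$. By symmetry, $\beta+1\le k+\alpha$. Likewise $(A\cap D)+v=(D+v)-(B\cap D)$ gives $\beta+1\le\ell+\delta$, while $\alpha+\delta\le k+\ell-1$ by~\eqref{eq:opp}. Altogether,
\[
k\le\alpha+\beta\le k+2\ell-2\qquad\text{and}\qquad|\alpha-\beta|\le k-1.
\]
The integers $\alpha+\beta$ and $\alpha-\beta$ have the same parity. For each of the $\ell$ values of $\alpha+\beta$ with the parity of $k$, there are $k-1$ choices for $\alpha-\beta$. For each of the other $\ell-1$ values there are $k$ choices. So the number of labels is at most $\ell(k-1)+(\ell-1)k=2k\ell-k-\ell$.
\end{proof}

The general case needs two lemmas from linear algebra. The function $X\mapsto\kappa(X,R)$ is known to be a matroid rank function; see \cite[Lemma 4.6]{GGW} and the proof of \cite[Lemma 2.12]{LO}. The first lemma represents this matroid. Its proof is an instance of the rank formula for mixed matrices~\cite{Murota}.

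\begin{lemma}\label{lem:rep}
Suppose that $f$ is linear and let $R$ be a proper subset of $V$. There are vectors $z_u$, for $u\in V-R$, over an infinite field such that $\dim\langle z_u:u\in X\rangle=\kappa(X,R)$ for all $X\subseteq V-R$.
\end{lemma}
\begin{proof}
Let $\mathbf A$ be a matrix defining $f$ and let $U=V-R$. Adjoin independent indeterminates $t_u$, for $u\in U$, to the field. Obtain $\mathbf B$ from $\mathbf A[U,V]$ by adding $t_u$ to the entry $(u,u)$ for each $u\in U$. The determinant of $\mathbf B[U,U]$ contains the monomial $\prod_ut_u$, so it is nonzero. Let $z_u$ be row $u$ of $\mathbf B[U,U]^{-1}\mathbf B[U,R]$.

Fix $X\subseteq U$ and put $Y=U-X$. Multiplying $\mathbf B$ on the left by $\mathbf B[U,U]^{-1}$ shows that
\begin{equation}\label{eq:rank}
\rank\mathbf B[U,V-X]=|Y|+\dim\langle z_u:u\in X\rangle.
\end{equation}
Let $a_u$ be row $u$ of $\mathbf A[U,V-X]$, and for $u\in Y$ let $e_u$ be the unit vector of column $u$. Row $u$ of $\mathbf B[U,V-X]$ is $a_u$ if $u\in X$ and is $a_u+t_ue_u$ if $u\in Y$. Put $\mathcal S_u=\{a_u\}$ in the first case and $\mathcal S_u=\{a_u,e_u\}$ in the second. Each minor of $\mathbf B[U,V-X]$ is a polynomial in the $t_u$. Its coefficients are the corresponding minors of the matrices formed by choosing row $u$ from $\mathcal S_u$ for each $u$. So $\rank\mathbf B[U,V-X]$ is the largest rank of such a matrix, which by Theorem~\ref{thm:rado} is the minimum over $I\subseteq U$ of
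\[
|I\cap Y|+\rank\mathbf A[I,V-(X\cup I)]+|U-I|
=|Y|+|X-I|+\rank\mathbf A[I,V-(X\cup I)].
\]
The right side is at least $|Y|+f(X\cup I)$, with equality when $X\subseteq I$. Hence the minimum is $|Y|+\kappa(X,R)$, and the lemma follows from~\eqref{eq:rank}.
\end{proof}

The quadratic forms in the second lemma are modeled on rotations about a hinge in rigidity theory.

\begin{lemma}\label{lem:count}
Let $1\le d\le k$, and let $y_1,\dots,y_{k+n}$ be vectors in a $k$-dimensional space $\mathcal E$ over an infinite field such that $y_1,\dots,y_k$ is a basis. Suppose that for each $j>k$ there are subspaces $L_j$ and $L_j'$ of $\mathcal E$ with
\[
y_1,\dots,y_{j-1}\in L_j\cup L_j',\qquad y_j\notin L_j\cup L_j',\qquad \dim(L_j\cap L_j')\le d-2.
\]
Then $n\le\binom k2-\binom{k-d+1}2$.
\end{lemma}
\begin{proof}
For $j>k$ we have $L_j+L_j'=\mathcal E$, so $y_j=p_j+p_j'$ for some $p_j\in L_j$ and $p_j'\in L_j'$. Let $I_j=L_j\cap L_j'$. Neither $p_j$ nor $p_j'$ lies in $I_j$, since $y_j\notin L_j\cup L_j'$. It follows that they are linearly independent modulo $I_j$. The subspaces $\langle y_j\rangle$ for $j\le k$ and $I_j+\langle p_j,p_j'\rangle$ for $j>k$ all have dimension at most $d$. As the field is infinite, some subspace $K$ of dimension $k-d$ meets each of them only in $0$.

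For each $j$ we construct a quadratic form $q_j$ on $\mathcal E$ that vanishes on $K$ and at $y_1,\dots,y_{j-1}$, but not at $y_j$. For $j\le k$, take the product of two linear forms that are nonzero at $y_j$, one vanishing on $K$ and the other vanishing at the remaining basis vectors.

For $j>k$, choose linear forms $\phi$ and $\psi$ that vanish on $K+I_j$ and satisfy $\phi(p_j)=\psi(p_j')=1$ and $\phi(p_j')=\psi(p_j)=0$. For $x\in L_j$ and $x'\in L_j'$, set
\[
q_j(x+x')=\phi(x)\psi(x')-\psi(x)\phi(x').
\]
This is a well-defined quadratic form because $\phi$ and $\psi$ vanish on $I_j$. It vanishes on $L_j$ and on $L_j'$, and $q_j(y_j)=1$. If $x+x'\in K$, then $\phi(x')=-\phi(x)$ and $\psi(x')=-\psi(x)$, so $q_j(x+x')=0$.

The matrix $(q_j(y_i))$ is triangular with nonzero diagonal, so $q_1,\dots,q_{k+n}$ are linearly independent. The quadratic forms vanishing on $K$ form a space of dimension $\binom{k+1}2-\binom{k-d+1}2$. Subtracting $k$ gives the bound.
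\end{proof}

\begin{proposition}\label{prop:many}
If $f$ is linear, then at most $c(k_1,\dots,k_m)$ elements are critical.
\end{proposition}
\begin{proof}
For each $i$, Lemma~\ref{lem:chain} applied to $(Q_i,R_i)$ gives sets $A^i_v$. For a critical element $v$, choose $i<j$ such that $\kappa(Q_i,R_i)$ and $\kappa(Q_j,R_j)$ are lowered by different reductions at $v$. Apply Lemma~\ref{lem:split} with $A=A^i_v$ and $C=A^j_v$ to obtain a side $H_v$ and a partition $(X_v,Y_v)$ of it. \emph{Assign} $v$ to $(Q_i,R_i)$, $(R_i,Q_i)$, $(Q_j,R_j)$, or $(R_j,Q_j)$ according as $H_v$ is $A$, $\ov A$, $C$, or $\ov C$. Since $j\ge2$, we have $f(C)=k_j\le k_2$, and so
\begin{equation}\label{eq:width}
\omega(X_v,Y_v)\le
\begin{cases}
k_2-1&\text{if $v$ is assigned to $(Q_1,R_1)$,}\\
k_2-2&\text{if $v$ is assigned to $(R_1,Q_1)$.}
\end{cases}
\end{equation}

Let $(Q,R)$ be one of the $2m$ ordered pairs and let $k=\kappa(Q,R)$. For each $v$ assigned to it, both $H_v$ and $H_v+v$ are $(Q,R)$-tight. By Lemma~\ref{lem:chain}(ii), we can list the elements assigned to $(Q,R)$ as $v_1,\dots,v_n$ so that $v_a\in H_{v_b}$ whenever $a<b$.

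Take the vectors $z_u$ of Lemma~\ref{lem:rep} for $R$, and write $L(X)=\langle z_u:u\in X\rangle$. The space $\mathcal E=L(Q)$ has dimension $k$. Every $(Q,R)$-tight set $H$ contains $Q$ and has $\kappa(H,R)=k$, so $L(H)=\mathcal E$. Thus for each $v\in\{v_1,\dots,v_n\}$ we have $z_v\in\mathcal E$ and $L(X_v)+L(Y_v)=\mathcal E$.

We claim that $z_v\notin L(X_v)$. Otherwise $\kappa(X_v+v,R)=\kappa(X_v,R)$, so there is a set $Z$ with $X_v+v\subseteq Z\subseteq V-R$ and $f(Z)=\kappa(X_v,R)$. Let $W=Z\cap H_v$. Lemma~\ref{lem:uncross}, applied with the tight set $H_v+v$, gives
\[
f(W+v)\le f(Z)=\kappa(X_v,R)\le f(X')\quad\text{whenever }X_v\subseteq X'\subseteq H_v.
\]
So $X_v$ absorbs $v$ in $H_v$, a contradiction. In the same way, $z_v\notin L(Y_v)$.

Both subspaces are therefore proper, and
\[
\dim\bigl(L(X_v)\cap L(Y_v)\bigr)=\kappa(X_v,R)+\kappa(Y_v,R)-k\le\min\{k-2,\ \omega(X_v,Y_v)\}.
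\]
Form a sequence consisting of a basis of $\mathcal E$ chosen from $\{z_u:u\in Q\}$, followed by $z_{v_1},\dots,z_{v_n}$. For $v=v_b$, the set $H_v=X_v\cup Y_v$ contains $Q$ and $v_1,\dots,v_{b-1}$. Hence all terms preceding $z_v$ lie in $L(X_v)\cup L(Y_v)$. So Lemma~\ref{lem:count} applies with $d=k$ and gives $n\le\binom k2$.

By~\eqref{eq:width}, the lemma also applies to $(Q_1,R_1)$ with $d=\min\{k_1,k_2+1\}$ and to $(R_1,Q_1)$ with $d=k_2$. Summing over all ordered pairs, the number of critical elements is at most
\[
2\binom{k_1}2-\binom{k_1-k_2}2-\binom{k_1-k_2+1}2+2\sum_{i=2}^m\binom{k_i}2
=\sum_{i=1}^mk_i(k_i-1)-(k_1-k_2)^2,
\]
which equals $c(k_1,\dots,k_m)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:matroid}]
Cut-rank functions of graphs and connectivity functions of representable matroids are linear, so Proposition~\ref{prop:many} applies to them. The remaining case, two pairs in an arbitrary matroid, is Proposition~\ref{prop:two}.
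\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We construct a plane graph $\Gamma$ whose outer cycle consists of $2m$ paths, with $Q_i$ opposite $R_i$. For $m=2$ it is the grid of Chen and Whittle. When every $k_i$ equals $2$, it is a wheel with $2m$ spokes whose rim edges are each subdivided once.

\paragraph{The construction}
Let $h=k_2/2$ and let $n_i=n_{i+m}=k_i$ for $1\le i\le m$. Indices of the $n_a$ are read modulo $2m$. Take $2m$ disjoint \emph{pieces}
\[
\Delta_a=\{(x,y)\in\mathbb R^2:0\le y\le\min\{x,\ n_a-x,\ h\}\}\qquad(1\le a\le2m).
\]
These are triangles, except that $\Delta_1$ and $\Delta_{m+1}$ are trapezoids if $k_1>k_2$. We call $y$ the \emph{depth}, and the segment of depth $0$ the \emph{base}. For $0\le y\le h$, the piece $\Delta_a$ \emph{reaches} depth $y$ if $2y\le n_a$. Its points of depth $y$ then form a segment, possibly a single point, with \emph{left end} $(y,y)$ and \emph{right end} $(n_a-y,y)$.

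For each $y$, identify the right end in each piece reaching depth $y$ with the left end in the cyclically next piece reaching that depth. Also identify $(x,h)\in\Delta_1$ with $(k_1-x,h)\in\Delta_{m+1}$.

The resulting space is a closed disc. Indeed, $\Delta_1,\Delta_2,\Delta_{m+1},\Delta_{m+2}$ alone would form a $k_1\times k_2$ rectangle. For $i=3,\dots,m$ in turn, we slit the disc from the boundary along the left edge of $\Delta_{m+1}$ to depth $k_i/2$ and insert $\Delta_i$. We insert $\Delta_{i+m}$ along the left edge of $\Delta_1$ in the same way. The points of any given depth $y<h$ form a simple closed curve, and the points of depth $h$ form a segment of length $k_1-k_2$.

Let $\Gamma$ be the plane graph drawn by the lines $x\in\mathbb Z$ and $y\in\mathbb Z$ in all the pieces, with the integer points as vertices. If $k_2$ is odd, the half-edges ending at depth $h$ join in pairs to form edges. Let $M$ be the cycle matroid of $\Gamma$, and let $Q_i$ and $R_i$ be the edge sets of the bases of $\Delta_i$ and $\Delta_{i+m}$.

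\paragraph{The size of $F$}
The midpoints of the edges in $F$ are the points of positive depth having one coordinate in $\mathbb Z$ and the other in $\mathbb Z+\frac12$. For $1\le j\le k_2$, a piece $\Delta_a$ with $n_a\ge j$ has $n_a-j$ such points at depth $j/2$, and none of them is a left or right end. Those of depth $h$ are shared by $\Delta_1$ and $\Delta_{m+1}$. Hence
\[
|F|=2\sum_{j=1}^{k_2-1}(k_1-j)+(k_1-k_2)+2\sum_{i=2}^m\binom{k_i}2=c(k_1,\dots,k_m).
\]

\paragraph{The connectivities}
Fix $i$. For an integer $x$ with $0\le x\le k_i$, let $s=\min\{x,k_i-x,h\}$. Define a path $P_x$ that runs vertically from $(x,0)$ to $(x,s)$ in $\Delta_i$, then at depth $s$ to the point $(k_i-x,s)$ of $\Delta_{i+m}$, and then vertically to the base of $\Delta_{i+m}$. Its middle part is chosen as follows.
\begin{itemize}
\item If $s<h$, it is an arc of the cycle at depth $s$ that uses no edge of $\Delta_i$ or $\Delta_{i+m}$.
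\item If $s=h$ and $i=1$, it is a single point.
\item If $s=h$ and $i\ge2$, then $x=h$ is an integer, and the middle part is the whole segment of depth $h$.
\end{itemize}
The paths $P_0,\dots,P_{k_i}$ are vertex-disjoint. Contract them, and delete all other edges outside $Q_i\cup R_i$. In the resulting graph, both $Q_i$ and $R_i$ are spanning trees with $k_i$ edges. So $\kappa_M(Q_i,R_i)\ge k_i$, and equality holds because $|Q_i|=k_i$.

\paragraph{Separating curves}
Let $y\in\frac12\mathbb Z$ with $0<y\le h$, and let $\Delta_a$ reach depth $y$. The curve $\gamma(a,y)$ consists of the segment of depth $y$ in $\Delta_a$ together with two vertical segments. These join its left and right ends to the bases of the previous and the next piece reaching depth $y$, respectively. The curve has length $n_a$. Since $\Delta_1,\Delta_2,\Delta_{m+1},\Delta_{m+2}$ reach every depth, its endpoints lie on the two different boundary arcs between the bases of $\Delta_a$ and $\Delta_{a+m}$. So it separates these bases.

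For $x\in\frac12\mathbb Z$ with $h<x<k_1-h$, the curve $\gamma'(x)$ consists of the vertical segments at $x$ in $\Delta_1$ and at $k_1-x$ in $\Delta_{m+1}$. It has length $k_2$ and separates $Q_2$ from $R_2$.

Thus each of these curves separates $Q_i$ from $R_i$ for some $i$ and has length $k_i$. If its parameter $y$ or $x$ is an integer, it is a path of $\Gamma$ with $k_i+1$ vertices. Otherwise it avoids all vertices and crosses exactly $k_i+1$ edges, counting the two boundary edges on which it ends.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $e\in F$ have midpoint $(x,y)\in\Delta_a$. The curve $\gamma(a,y)$ passes horizontally through this midpoint. Let $x'=\min\{x,n_a-x\}$. If $x'\le h$, then the vertical segment of $\Delta_a$ through the midpoint is part of $\gamma(b,x')$, where $\Delta_b$ is the previous or the next piece reaching depth $x'$. If $x'>h$, it is part of one of the curves $\gamma'$. Exactly one of $x$ and $y$ is an integer. So one of our two curves is a path containing $e$, and the other crosses $e$.

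We use the standard fact that if $(X,Y)$ partitions the edges of a graph and at most $t$ vertices are incident with both parts, where $t\ge1$, then $\lambda(X)\le t-1$ in its cycle matroid.

Suppose that the path containing $e$ separates $Q_i$ from $R_i$. In $\Gamma/e$ it has only $k_i$ vertices, so $\kappa_{M/e}(Q_i,R_i)\le k_i-1$. Suppose that the curve crossing $e$ separates $Q_j$ from $R_j$. In $\Gamma\setminus e$ only $k_j$ edges join its two sides. Placing these edges in the part containing $R_j$ shows that $\kappa_{M\setminus e}(Q_j,R_j)\le k_j-1$. This proves the assertion about $M$.

Finally, let $G$ be a fundamental graph of $M$, that is, the bipartite graph with adjacency matrix $\left(\begin{smallmatrix}0&D\\D^{\mathsf T}&0\end{smallmatrix}\right)$ for a binary representation $[\,I\mid D\,]$ of $M$. Then $\rho_G=\lambda_M$. An element $v\in F$ is neither a loop nor a coloop of $M$, because deleting it lowers a connectivity. Hence $G\setminus v$ and $G/v$ are, in some order, fundamental graphs of $M\setminus v$ and $M/v$~\cite[Section 3]{Oum}. So both (i) and (iii) of Theorem~\ref{thm:main} fail for every $v\in F$.
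\end{proof}

Every proper pivot-minor of this graph $G$ is a fundamental graph of a proper minor of $M$~\cite[Section 3]{Oum}. Therefore Corollary~\ref{cor:pivot} is also best possible.

\end{document}
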